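\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vX}{\vc{X}}
\newcommand{\vn}{\vc{n}}
\newcommand{\ve}{\vc{e}}
\newcommand{\xh}{\vc{x}_h}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\Ee}{\mathcal{E}_\ep}
\newcommand{\We}{\mathcal{W}_\ep}
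\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}

\title{A short proof of the thin nozzle limits for compressible flows,
with a correction to the viscous limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two theorems of Bella, Feireisl, Lewicka and
Novotn\'y: the convergence of the 3D Navier--Stokes system in a thin nozzle to
the 1D Euler system, with a better rate, and the uniform Korn--Poincar\'e
inequality in thin channels. Their theorem on the limit at fixed viscosity is
false as stated, because a wall term is missing. We give counterexamples and
prove corrected versions by the same short argument.
\end{abstract}

\section{Introduction}

In the quasi-one-dimensional description of a nozzle with section area $A(z)$,
the density $r(t,z)$ and the velocity $v(t,z)$ of a gas obey
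\begin{equation}\label{1D}
\begin{split}
\partial_t(rA)+\partial_z(rvA)&=0,\\
\partial_t(rvA)+\partial_z(rv^2A)+A\,\partial_zp(r)&=AF,
\qquad v|_{z\in\{0,1\}}=0.
\end{split}
\end{equation}
Here $p$ is the pressure and $F$ is a viscous force. The case $F=0$ is the Euler
system with geometric effects. One wishes to derive \eqref{1D}, as $\ep\to0$,
from the Navier--Stokes system
\begin{equation}\label{NS}
\begin{gathered}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr)=\lambda\Div\tS(\nabla\vu),\\
\tS(\nabla\vu)=2\mu\,\tD\vu+\Big(\eta-\frac{2\mu}3\Big)\Div\vu\,\tI,\qquad
\tD\vu=\sym\nabla\vu,\qquad \lambda,\mu>0,\ \eta\ge0,
\end{gathered}
\end{equation}
posed in $\Ome=\{(\xh,z)\mid 0<z<1,\ \xh\in\ep\,\omega(z)\}$, where
$|\omega(z)|=A(z)$, with complete slip:
\begin{equation}\label{slip}
\vu\cdot\vn=0,\qquad [\tS(\nabla\vu)\vn]\times\vn=0\qquad\text{on }\partial\Ome.
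\end{equation}

Straight rectangular channels were treated in \cite{BFN}, and general nozzles by
Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN}, whose method was carried
over to other dimensions by Li \cite{Li}. We quote \cite{BFLN} from its arXiv
version, the only one we have examined. Theorem 2.4 there obtains $F=0$ as
$\ep,\lambda\to0$. Theorem 2.5 asserts that for $\lambda=1$ the limit is
\eqref{1D} with
\begin{equation}\label{F0}
F=F_0:=\Big(\frac{4\mu}3+\eta\Big)\partial_z^2v
+\Big(\frac\mu3+\eta\Big)\partial_z\Big(\frac{A'}Av\Big).
\end{equation}
Its main tool is Theorem 5.1, a Korn--Poincar\'e inequality with a constant
independent of $\ep$.

We reprove Theorems 2.4 and 5.1 of \cite{BFLN} in full, the former with error
$\lambda+\ep^2$ instead of $\lambda+\ep$. \emph{We do not prove Theorem 2.5 of
\cite{BFLN} as stated, since it is false.} In \cite[Section 3.2.2]{BFLN} the
viscous stress of the comparison velocity is integrated by parts without a
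boundary term. That velocity need not satisfy the second condition in
\eqref{slip}, and the omitted term is as large as those retained. We prove the
estimate for every nozzle with this term restored. If the sections are similar
to each other, for instance discs, we evaluate the term and obtain convergence
to \eqref{1D} with
\begin{equation}\label{F1}
F=F_1:=F_0+\mu\,\frac{A'\,\partial_zv-A''v}{A}.
\end{equation}
Two counterexamples show that neither the new term nor the restriction on the
sections can simply be dropped.

The main simplification concerns the Korn--Poincar\'e inequality. The proof in
\cite{BFLN} cuts the channel into cells, approximates the gradient by a
mollified field of skew matrices, and needs Korn, Poincar\'e and trace constants
that are uniform over families of domains. We use only the solvability of
$\Div\vc b=f$ and Poincar\'e's inequality, both on the single domain $\Omega_1$,
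and then rescale and integrate by parts. In addition, one computation from the
definition of a weak solution covers both limits.

The individual devices are known. The relative energy computation is that of
Feireisl, Jin and Novotn\'y \cite{FJN}, and the tangent extension of $v$ is taken
from \cite{BFLN}. Deducing Korn's inequality from the divergence equation is
classical, see \cite{Du,MN}. The effect of stretching the domain on that equation
is studied in \cite{CO,Do}, and the order of Korn's constant in rods is well
known, see \cite{PT}. Identity \eqref{payne} is the horizontal part of an identity
used for tangent fields in \cite[Section II.5]{Ga}.

Section \ref{S2} contains the hypotheses and statements. The relative energy
inequality is derived in Section \ref{S3} and applied in Section \ref{S4}.
Section \ref{S5} proves the Korn--Poincar\'e inequality, independently of the
rest. The counterexamples, on which no other proof depends, are in Section
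\ref{S6}.

\section{Preliminaries and statements of the results}\label{S2}

Let $0<\ep\le1$. We write $\av f$ for the mean value of $f$ over $\Ome$, and
$\|f\|=\av{|f|^2}^{1/2}$. The subscript $h$ marks horizontal components and
derivatives. As in \cite{BFLN}, we assume
\begin{equation}\label{press}
p\in C[0,\infty)\cap C^3(0,\infty),\quad p(0)=0,\quad p'>0,\quad
\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\quad\gamma>\frac32.
\end{equation}
The potential $H(\vr)=\vr\int_1^\vr p(s)s^{-2}\,ds$ satisfies $\vr H'-H=p$ and
$\vr H''=p'$.

The set $\Omega=\Omega_1$ is a bounded Lipschitz domain with flat ends
$\omega(0)\times\{0\}$ and $\omega(1)\times\{1\}$. The lateral wall of $\Ome$ is
denoted by $\Gamma_\ep$. We assume that there is
$\vV\in C^1(\overline\Omega;\R^2)$ such that
\begin{equation}\label{hyp}
\Div_h\vV=a(z)\ \text{ depends only on } z,\qquad
[\vV,1]\ \text{ is tangent to }\Gamma_1.
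\end{equation}
This is the hypothesis of \cite{BFLN} without the requirement $\Delta_h\vV=0$.
The divergence theorem for $[\vV,1]$ between two sections gives
$A(z_2)-A(z_1)=\int_{z_1}^{z_2}aA\,dz$, so $a=A'/A$.

\begin{Example}\label{ex}
Let $\omega(z)=\vc c(z)+R(z)\mathbb O(z)\omega_0$, where $\omega_0\subset\R^2$ is
fixed and $\vc c\in\R^2$, $R>0$, $\mathbb O\in SO(2)$ are $C^3$ functions of $z$.
Then $\vV=\vc c'+\big(\frac{R'}R\tI+\mathbb O'\mathbb O^t\big)(\xh-\vc c)$
satisfies \eqref{hyp} and
\begin{equation}\label{sim}
\sym\nabla_h\vV=\frac a2\,\tI .
\end{equation}
This includes the circular nozzles of \cite[Example 2.2]{BFLN}.
\end{Example}

\subsection{Dissipative weak solutions}

\begin{Definition}
A \emph{dissipative solution} of \eqref{NS}, \eqref{slip} is a pair $\vr\ge0$,
$\vu\in L^2(0,T;W^{1,2}(\Ome))$ with $\vu\cdot\vn=0$ on $\partial\Ome$,
$\vr\in C_{\rm weak}([0,T];L^\gamma)$ and
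$\vr\vu\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, such that
\begin{align}
\big[\av{\vr\psi}\big]_0^\tau
&=\int_0^\tau\av{\vr(\partial_t+\vu\cdot\nabla)\psi}dt,\label{mass}\\
\big[\av{\vr\vu\cdot\varphi}\big]_0^\tau
&=\int_0^\tau\av{\vr\vu\cdot(\partial_t+\vu\cdot\nabla)\varphi
+p(\vr)\Div\varphi-\lambda\tS(\nabla\vu):\nabla\varphi}dt\label{mom}
\end{align}
for all $\tau$ and all $\psi,\varphi\in C^1([0,T]\times\overline\Omega_\ep)$ with
$\varphi\cdot\vn=0$ on $\partial\Ome$. Moreover, the initial energy is finite and,
for a.e.\ $\tau$,
\begin{equation}\label{en}
\Big[\av{\tfrac12\vr|\vu|^2+H(\vr)}\Big]_0^\tau
\le-\lambda\int_0^\tau\av{\tS(\nabla\vu):\nabla\vu}dt .
\end{equation}
We speak of \emph{no-slip ends} if also $\vu=0$ at $z\in\{0,1\}$, and \eqref{mom}
is required only for $\varphi$ vanishing near the ends.
\end{Definition}

This is the notion used in \cite{BFLN}, which refers to \cite{Lions,FNP} for
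existence. (Test functions are written there as smooth, but are used with the
regularity of $\vV$. For a smooth wall the two readings agree by density.)
The energy is a convex lower semicontinuous function of $(\vr,\vr\vu)$, so by weak
continuity \eqref{en} holds for \emph{every} $\tau$. With no-slip ends,
\eqref{mom} extends to tangent fields $\varphi$ that vanish only at
$z\in\{0,1\}$: cut off in $z$, note that the gradients stay bounded, and use
dominated convergence.

\subsection{Main results}

A \emph{classical solution} of \eqref{1D} has $r,v\in C^1([0,T]\times[0,1])$ and
$r>0$. In the viscous case we also require $\partial_z^2v$ to be bounded. We put
\[
f(\vr|r)=f(\vr)-f(r)-f'(r)(\vr-r),\qquad
\Ee(t)=\av{\tfrac12\vr|\vu-v\ve_3|^2+H(\vr|r)} .
\]
Thus $\Ee$ is the relative energy of \cite{BFLN} divided by $|\Ome|$. Constants,
including those in $O(\ep)$, may depend on $T,p,\mu,\eta$, on $\min r$, and on the
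norms of $r,v,\vV$ in the stated classes. In the viscous case they may also depend
on $\Omega$. They never depend on $\ep$, $\lambda$ or $[\vr,\vu]$.

\subsubsection{Vanishing viscosity}

\begin{Theorem}\label{TE}
Assume \eqref{press} and \eqref{hyp}. Let $[r,v]$ be a classical solution of
\eqref{1D} with $F=0$. Then every dissipative solution satisfies
\[
\Ee(\tau)\le C\big(\lambda+\ep^2+\Ee(0)\big)\qquad\forall\tau\in[0,T].
\]
\end{Theorem}

\subsubsection{Fixed viscosity}

Define
\begin{equation}\label{XU}
\begin{gathered}
\vX(\xh,z)=\big[\ep\vV(\xh/\ep,z),1\big],\qquad \vU=v\vX,\\
\We=\big\{\vw\in W^{1,2}(\Ome;\R^3)\ \big|\ \vw\cdot\vn=0\text{ on }\Gamma_\ep,\
\vw=0\text{ at }z\in\{0,1\}\big\}.
\end{gathered}
\end{equation}
The wall term omitted in \cite{BFLN} is measured by
\[
B_\ep(t)=\sup\Big\{\frac1{|\Ome|}\int_{\Gamma_\ep}\tS(\nabla\vU)\vn\cdot\vw\,dS
\ \Big|\ \vw\in\We,\ \|\tD\vw\|\le1\Big\}.
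\]

\begin{Theorem}\label{TV}
Assume \eqref{press} and \eqref{hyp} with $\vV\in C^2(\overline\Omega;\R^2)$. Let
$\lambda=1$, $\eta>0$, and let $[\vr,\vu]$ be a dissipative solution with no-slip
ends. Let $[r,v]$ be a classical solution of \eqref{1D}, and $\tau\in[0,T]$.
\begin{itemize}
\item[(i)] If $\Delta_h\vV=0$ and $F=F_0$, which is the setting of
\cite[Theorem 2.5]{BFLN}, then
\[
\Ee(\tau)\le C\Big(\ep^2+\Ee(0)+\int_0^TB_\ep^2\,dt\Big).
\]
\item[(ii)] If \eqref{sim} holds and $F=F_1$, then
$\Ee(\tau)\le C\big(\ep^2+\Ee(0)\big)$.
\end{itemize}
\end{Theorem}

The claim in \cite{BFLN} is that $\Ee(\tau)\le C(\ep+\Ee(0))$ in case (i). Part
(ii) confirms it for bent and twisted pipes of constant section, since then
$F_1=F_0$. Each part of the next result refutes it in general, granted the
existence of dissipative solutions.

\begin{Proposition}\label{PC}
Let $p(\vr)=\vr^2$, $\lambda=1$, $\mu,\eta>0$, and consider dissipative solutions
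with no-slip ends.
\begin{itemize}
\item[(i)] There are a smooth circular nozzle, a time $T>0$ and a classical
solution of \eqref{1D} with $F=F_0$ such that $\Ee(0)=0$ implies
$\Ee(\tau)\ge c(\tau)>0$ for all $\tau\in(0,T]$, with $c(\tau)$ independent of
$\ep$.
\item[(ii)] There is a smooth nozzle with elliptic sections of constant area,
satisfying \eqref{hyp} and $\Delta_h\vV=0$, with the following property. If $r>0$
and $v$ are any $C^1$ functions of $(t,z)$, and $\sup_{[0,T)}\Ee\to0$ along a
sequence $\ep\to0$, then $v\equiv0$.
\end{itemize}
\end{Proposition}

\section{The relative energy inequality}\label{S3}

\subsection{The comparison velocity}

By \eqref{hyp} and \eqref{XU},
\begin{equation}\label{X}
\vX\cdot\vn|_{\Gamma_\ep}=0,\qquad \Div\vX=a,\qquad |\nabla\vX|\le C,\qquad
|\vX-\ve_3|+|\partial_z\vX|+|(\vX\cdot\nabla)\vX|\le C\ep .
\end{equation}
So $\vU$ is tangent to the wall, vanishes at the ends, and $|\nabla\vU|\le C$.
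Since
\[
\Div\vU=\partial_zv+av,\qquad
(\partial_t+\vU\cdot\nabla)\vU=(\partial_tv+v\partial_zv)\vX+v^2(\vX\cdot\nabla)\vX,
\]
system \eqref{1D} gives
\begin{equation}\label{approx}
(\partial_t+\vU\cdot\nabla)r=-r\Div\vU,\qquad
(\partial_t+\vU\cdot\nabla)\vU+\nabla H'(r)=\frac Fr\,\ve_3+O(\ep).
\end{equation}

\subsection{One inequality for both limits}

Set $\vw=\vu-\vU$, $e=\frac12\vr|\vw|^2+H(\vr|r)$ and $E(t)=\av e$. Strict
convexity and the growth of $H$ give $H(\vr|r)\ge c(\vr-r)^2$ if
$\frac12\min r\le\vr\le2\max r$, and $H(\vr|r)\ge c(1+\vr^\gamma)$ otherwise.
Hence, for every $\delta>0$,
\begin{equation}\label{coer}
|p(\vr|r)|\le Ce,\qquad \vr\le C(1+e),\qquad
|\vr-r||\vw|\le\delta|\vw|^2+C_\delta\,e .
\end{equation}
For the last bound, use $(\vr-r)^2\le Ce$ if $\vr\le2\max r$, and
$\vr|\vw|\le\vr+\vr|\vw|^2\le Ce$ otherwise. As $|\vU-v\ve_3|\le C\ep$, the second
bound also gives
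\begin{equation}\label{equiv}
E\le C(\Ee+\ep^2),\qquad \Ee\le C(E+\ep^2).
\end{equation}

\begin{Lemma}\label{LR}
Let $J=\av{\lambda\tS(\nabla\vu):\nabla\vw+\frac\vr rFw_3}$. For all $\tau\in[0,T]$,
\[
E(\tau)+\int_0^\tau J\,dt\le E(0)+C\int_0^\tau(E+\ep^2)\,dt .
\]
\end{Lemma}

\begin{proof}
Expand
\[
e=\Big(\tfrac12\vr|\vu|^2+H(\vr)\Big)-\vr\vu\cdot\vU
+\vr\Big(\tfrac12|\vU|^2-H'(r)\Big)+p(r).
\]
To the first three terms apply, in turn, \eqref{en}, \eqref{mom} with
$\varphi=\vU$, and \eqref{mass} with $\psi=\frac12|\vU|^2-H'(r)$. The first
equation in \eqref{approx}, together with $\vU\cdot\vn=0$, shows that
\[
(\partial_t+\vU\cdot\nabla)H'(r)=-p'(r)\Div\vU,\qquad
\frac d{dt}\av{p(r)}=\av{(p(r)-rp'(r))\Div\vU}.
\]
Adding the four contributions, we find
\[
[E]_0^\tau\le-\int_0^\tau\Big\langle\lambda\tS(\nabla\vu):\nabla\vw
+\vr\vw\cdot\big((\partial_t+\vu\cdot\nabla)\vU+\nabla H'(r)\big)
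+p(\vr|r)\Div\vU\Big\rangle dt .
\]
By \eqref{approx}, the middle term is $\frac\vr rFw_3$ up to an error of at most
$C(\vr|\vw|^2+\ep\vr|\vw|)\le C(\vr|\vw|^2+\ep^2\vr)$. By \eqref{coer}, this error
and the last term are bounded by $C(e+\ep^2)$.
\end{proof}

\section{Convergence}\label{S4}

Suppose that $J\ge-C(E+d^2)$ a.e.\ for some $d\in L^2(0,T)$. Then Lemma \ref{LR},
Gronwall's lemma and \eqref{equiv} give
\begin{equation}\label{gron}
\Ee(\tau)\le C\Big(\ep^2+\Ee(0)+\int_0^Td^2\,dt\Big)\qquad\forall\tau\in[0,T].
\end{equation}
It remains to find $d$ in each case.

\subsection{The Euler limit: proof of Theorem \ref{TE}}

The bilinear form $\tS(\nabla\vu):\nabla\vw$ is symmetric, and its quadratic form is
\[
Q(\vw)=2\mu\big|\tD\vw-\tfrac13\Div\vw\,\tI\big|^2+\eta(\Div\vw)^2\ge0 .
\]
Since $F=0$, completing the square gives
$J=\lambda\av{Q(\vu-\frac12\vU)-\frac14Q(\vU)}\ge-C\lambda$. So \eqref{gron} holds
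with $d^2=\lambda$. \qed

\subsection{The viscous limit: proof of Theorem \ref{TV}}

Theorem \ref{TK} below gives $\|\vw\|\le C\|\tD\vw\|$ for all $\vw\in\We$.

\smallskip
{\bf 1.} It suffices to find $d=d(t)$ such that
\begin{equation}\label{cons}
\big|\av{\tS(\nabla\vU):\nabla\vw+Fw_3}\big|\le d\,\|\tD\vw\|\qquad\forall\vw\in\We .
\end{equation}
Indeed, $Q(\vw)\ge c_0|\tD\vw|^2$ with $c_0=\min\{2\mu,3\eta\}>0$, and
$\vw=\vu-\vU\in\We$ for a.e.\ $t$. By \eqref{coer} with a small fixed $\delta$,
\begin{align*}
J&=\av{Q(\vw)}+\av{\tS(\nabla\vU):\nabla\vw+Fw_3}+\av{\tfrac Fr(\vr-r)w_3}\\
&\ge c_0\|\tD\vw\|^2-d\,\|\tD\vw\|-C\delta\|\vw\|^2-C_\delta E\ \ge\ -C(E+d^2).
\end{align*}

{\bf 2.} In case (i) we have $\Delta_h\vU=0$, and therefore
\[
\Div\tS(\nabla\vU)=\mu\,\partial_z^2(v\vX)
+\Big(\frac\mu3+\eta\Big)\nabla(\partial_zv+av)=F_0\ve_3+O(\ep).
\]
Green's formula gives, for $\vw\in\We$,
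\begin{equation}\label{green}
\av{\tS(\nabla\vU):\nabla\vw+F_0w_3}
=\frac1{|\Ome|}\int_{\Gamma_\ep}\tS(\nabla\vU)\vn\cdot\vw\,dS+O(\ep)\|\vw\| .
\end{equation}
Thus \eqref{cons} holds with $d=B_\ep+C\ep$.

\smallskip
{\bf 3.} In case (ii) we replace $\tS(\nabla\vU)$ by a nearby tensor that exerts
no tangential force on the wall. By \eqref{sim},
$\tD\vU={\rm diag}(av/2,av/2,\partial_zv)+O(\ep)$. Hence
$\tS(\nabla\vU)=\mathbb T+O(\ep)$, where
\[
\mathbb T=\kappa\,\tI+\beta\,\vX\otimes\vX,\qquad
\kappa=\mu av+\Big(\eta-\frac{2\mu}3\Big)(\partial_zv+av),\qquad
\beta=\mu(2\partial_zv-av).
\]
By \eqref{X}, $\mathbb T\vn=\kappa\vn$ on $\Gamma_\ep$ and
$\Div\mathbb T=(\partial_z\kappa+\partial_z\beta+a\beta)\ve_3+O(\ep)$. Since
$a'+a^2=A''/A$,
\[
\partial_z\kappa+\partial_z\beta+a\beta=F_0+\mu\big(a\,\partial_zv-(a'+a^2)v\big)=F_1 .
\]
For $\vw\in\We$ we have $\mathbb T\vn\cdot\vw=0$ on $\partial\Ome$, so
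\[
\av{\tS(\nabla\vU):\nabla\vw+F_1w_3}
=\av{(\tS(\nabla\vU)-\mathbb T):\tD\vw}+\av{(F_1\ve_3-\Div\mathbb T)\cdot\vw}.
\]
Thus \eqref{cons} holds with $d=C\ep$. \qed

\begin{Remark}
For the nozzles of Example \ref{ex} both computations apply. Subtracting them
shows that the wall term in \eqref{green} equals
$\av{(F_0-F_1)w_3}+O(\ep)\|\tD\vw\|$. In general it does not tend to zero.
\end{Remark}

\section{The Korn--Poincar\'e inequality in thin channels}\label{S5}

In this section the dimension is any $N\ge2$, with $\xh\in\R^{N-1}$ and $z=x_N$.
The domain $\Omega$ is bounded and Lipschitz with flat ends, and \eqref{hyp} is
not assumed. The following is \cite[Theorem 5.1]{BFLN}.

\begin{Theorem}\label{TK}
There is $C=C(\Omega)$ such that
\[
\ep\|\nabla\vw\|+\|\vw\|\le C\|\tD\vw\|\qquad\forall\ep\in(0,1],\ \vw\in\We .
\]
\end{Theorem}

We use Bogovskii's theorem \cite[Theorem III.3.1]{Ga} on the fixed domain: every
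$f\in L^2(\Omega)$ of mean zero equals $\Div\vc b$ for some
$\vc b\in W^{1,2}_0(\Omega;\R^N)$ with
$\|\nabla\vc b\|_{L^2(\Omega)}\le C(\Omega)\|f\|_{L^2(\Omega)}$.

\begin{proof}
{\bf 1.} Fix a smooth function $\chi$, supported in a small ball centred on the
bottom of $\Omega$ and away from the wall, with $\int_\Omega\partial_z\chi=1$.
Given $f\in L^2(\Omega)$ with integral $m$, apply Bogovskii's theorem to
$f-m\,\partial_z\chi$ and add $m\chi\ve_N$ to the result. This solves
$\Div\vc b=f$ in $\Omega$. The substitution
$\vc b\mapsto[\ep\vc b_h,b_N](\xh/\ep,z)$ preserves the divergence and multiplies
each first derivative by at most $1/\ep$. So for every $f\in L^2(\Ome)$ there is
$\vc b$ with
\begin{equation}\label{bog}
\Div\vc b=f\ \text{ in }\Ome,\qquad\|\nabla\vc b\|\le\frac C\ep\|f\|,
\end{equation}
and $\vc b$ is a $W^{1,2}$ limit of smooth fields vanishing near $\Gamma_\ep$.

\smallskip
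{\bf 2.} For all indices,
$\av{\partial_iw_j\,\partial_kb_l}=\av{\partial_kw_j\,\partial_ib_l}$. Indeed,
$\vw$ vanishes at the ends, so for smooth $\vc b$ vanishing near the wall both
sides equal $-\av{w_j\,\partial_i\partial_kb_l}$. Now take
$f=\partial_iw_j-\partial_jw_i$ in \eqref{bog}. Using this symmetry in each of the
last two equalities,
\begin{align*}
\|f\|^2=\av{f\Div\vc b}
&=\sum_k\av{\partial_kw_j\,\partial_ib_k-\partial_kw_i\,\partial_jb_k}\\
&=2\sum_k\av{(\tD\vw)_{jk}\,\partial_ib_k-(\tD\vw)_{ik}\,\partial_jb_k}
\le\frac C\ep\|\tD\vw\|\|f\| .
\end{align*}
This bounds the skew part of $\nabla\vw$, and so $\ep\|\nabla\vw\|\le C\|\tD\vw\|$.

\smallskip
{\bf 3.} Poincar\'e's inequality on $\Omega$, for functions vanishing on the
bottom, becomes after rescaling
\[
\|w_N\|\le C\big(\ep\|\nabla_hw_N\|+\|\partial_zw_N\|\big)\le C\|\tD\vw\| .
\]
Here we used Step 2 and $\partial_zw_N=(\tD\vw)_{NN}$. Next, the $W^{1,1}$ field
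$(\xh\cdot\vw_h)\vw$ is tangent to $\partial\Ome$, so its divergence has mean
zero:
\begin{equation}\label{payne}
\|\vw_h\|^2=-\av{\xh\cdot(\vw\cdot\nabla)\vw_h+(\xh\cdot\vw_h)\Div\vw}.
\end{equation}
As $|\xh|\le C\ep$, the right side is at most
$C\ep\|\vw\|\|\nabla\vw\|\le C\|\vw\|\|\tD\vw\|$. Together with the bound on
$w_N$, this gives $\|\vw\|^2\le C\|\vw\|\|\tD\vw\|$.
\end{proof}

\section{Two counterexamples: proof of Proposition \ref{PC}}\label{S6}

Here $p(\vr)=\vr^2$, so that $H(\vr|r)=(\vr-r)^2$.

\subsection{The force $F_0$ can create energy}

{\bf 1.} Let $G(t)=\av{\frac12rv^2+H(r)}$, which does not depend on $\ep$, and let
$q=Av$. Then $F_0=\mu\,\partial_z^2(q/A)+(\frac\mu3+\eta)\partial_z(\partial_zq/A)$.
The energy identity for \eqref{1D} and integration by parts give
\[
|\Omega|\,G'(t)=\int_0^1qF_0\,dz
=\int_0^1\frac1A\Big(\mu\,q\,\partial_z^2q-\Big(\frac\mu3+\eta\Big)(\partial_zq)^2\Big)dz .
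\]
Choose $q_0\in C_c^\infty(0,1)$ equal to $1+(z-\frac12)^2$ near $z=\frac12$. For
$q=q_0$ the bracket equals $2\mu$ at $z=\frac12$. Take $1/A=1+K\zeta$, where
$\zeta\ge0$ is a smooth bump supported where the bracket is positive. For large
$K$ the integral is positive. Let $\omega(z)$ be the centred disc of area $A(z)$,
and let $[r,v]$ be the classical solution with data $[1,q_0/A]$ constructed in
Step 3. If $T$ is small, then $G(\tau)>G(0)$ for $0<\tau\le T$.

\smallskip
{\bf 2.} Suppose $\Ee(0)=0$. Then $\av\vr=1$ at all times. By \eqref{en},
convexity and the Cauchy--Schwarz inequality, at time $\tau$,
\begin{align*}
G(0)\ge\av{\tfrac12\vr|\vu|^2+H(\vr)}
&\ge G(\tau)+\av{\vr v(u_3-v)+\big(\tfrac12v^2+H'(r)\big)(\vr-r)}\\
&\ge G(\tau)-C\,\Ee(\tau)^{1/2}.
\end{align*}
Hence $\Ee(\tau)\ge c\,(G(\tau)-G(0))^2$, as claimed in (i).

\smallskip
{\bf 3.} We construct $[r,v]$ in Lagrangian coordinates. For an unknown
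$\tilde v(t,\xi)$ vanishing at $\xi\in\{0,1\}$, put $Z=\xi+\int_0^t\tilde v\,ds$
and $\tilde r=A(\xi)/(A(Z)\partial_\xi Z)$. This solves the first equation of
\eqref{1D}. With $\partial_z=(\partial_\xi Z)^{-1}\partial_\xi$, the second becomes
$\partial_t\tilde v-L\tilde v=\mathcal N(\tilde v)$, where $L$ is the operator
\eqref{F0} in the variable $\xi$. The term $\mathcal N$ is a smooth function of
$\xi$, $(\partial_\xi^j\tilde v)_{j\le2}$ and $(\partial_\xi^j(Z-\xi))_{j\le2}$,
and it vanishes when the last group of arguments does.

Fix $\alpha\in(0,1)$. On $[0,T]\times[0,1]$, $T\le1$, that last group is bounded
in $C^{\alpha/2,\alpha}$ by $CT^{1-\alpha/2}\|\tilde v\|_{C^{1+\alpha/2,2+\alpha}}$.
So, for small $T$, $\mathcal N$ maps any given ball of $C^{1+\alpha/2,2+\alpha}$
into $C^{\alpha/2,\alpha}$ with bound and Lipschitz constant $O(T^{1-\alpha/2})$,
and $\mathcal N(\tilde v)|_{t=0}=0$. By \cite[Theorem IV.5.2]{LSU}, if
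$f\in C^{\alpha/2,\alpha}$ and $f|_{t=0}=0$, then the Dirichlet problem for
$\partial_t\tilde v-L\tilde v=f$ with a fixed initial value in $C_c^\infty(0,1)$
has a unique solution in $C^{1+\alpha/2,2+\alpha}$. It is a bounded affine
function of $f$, uniformly in $T\le1$. The contraction principle gives $\tilde v$
for small $T$, and returning to $z=Z(t,\xi)$ gives a classical solution with
$\partial_z^2v$ continuous. \qed

\subsection{A nozzle with no nontrivial one-dimensional limit}

Let $\omega(z)=\{y\in\R^2\mid P(y,z)<1\}$, where
$P=\exp(-2-2z)\,y_1^2+\exp(2+2z)\,y_2^2$. Then $A=\pi$, no section is a disc, and
$\vV=(y_1,-y_2)$ is harmonic and satisfies \eqref{hyp}. We regard $\vr,\vu$ as
functions of $(t,y,z)\in(0,T)\times\Omega$, with $y=\xh/\ep$. The symbols
$\nabla$, $\Div$, $\tD$ without subscript still refer to $(\xh,z)$.

\smallskip
{\bf 1.} By hypothesis, $\vr\to r$ and $\sqrt\vr\,(\vu-v\ve_3)\to0$ in $L^2$. By
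\eqref{en} and Theorem \ref{TK}, the fields $\vu$, $\tD\vu$ and $\ep\nabla\vu$ are
bounded in $L^2$. It follows that $\vu\rightharpoonup v\ve_3$. The field
$\vc g=\vu_h/\ep-u_3\vV$ is tangent to $\partial\omega(z)$, and
$\sym\nabla_y\vc g=\sym\nabla_h\vu_h-\sym\nabla_y(u_3\vV)$ is bounded in $L^2$.

On an ellipse other than a disc, tangent fields satisfy
$\|\vc g\|_{W^{1,2}}\le C\|\sym\nabla_y\vc g\|_{L^2}$, see \cite{DV}. The constant
is uniform in $z\in[0,1]$, because nearby sections differ by a linear map close to
the identity. So along a subsequence $\vu_h/\ep\rightharpoonup\vc W$ and
$\nabla_y\vu_h/\ep\rightharpoonup\nabla_y\vc W$ in $L^2$, with $\vc W-v\vV$ tangent
to $\partial\omega(z)$.

\smallskip
{\bf 2.} In the limit \eqref{mass} gives
$\partial_tr+r\Div_y\vc W+\partial_z(rv)=0$, so $\Div_y\vc W$ does not depend on
$y$. Its integral over $\omega(z)$ equals that of $v\Div_y\vV=0$. Hence
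$\Div_y\vc W=0$ and $\Div\vu\rightharpoonup\partial_zv$.

Take $\varphi=[\ep\phi(t,y,z),0]$ in \eqref{mom}, with $\phi$ smooth, tangent to
$\partial\omega(z)$ and compactly supported in $(t,z)$. The horizontal block of
$\nabla\varphi$ is $\nabla_y\phi$, and all other derivatives of $\varphi$ are
$O(\ep)$. The inertial terms tend to zero, since $\vr|\vu_h|^2\to0$ in $L^1$. The
limits of $p(\vr)$ and $\Div\vu$ do not depend on $y$, so their products with
$\Div_y\phi$ integrate to zero. Thus, for a.e.\ $(t,z)$,
\begin{equation}\label{cell}
\int_{\omega(z)}\sym\nabla_y\vc W:\nabla_y\phi\,dy=0
\qquad\text{for all smooth $\phi$ tangent to }\partial\omega(z).
\end{equation}

{\bf 3.} Fix such a pair $(t,z)$. Compactly supported $\phi$ give
$\Delta_y\vc W=0$, so the curl of $\vc W$ is constant. The field $\vc W-v\vV$ is
then divergence free and tangent, with constant curl. Its stream function is
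constant on $\partial\omega(z)$ and has constant Laplacian, so $\vc W-v\vV$ is a
multiple of $\nabla_y^\perp P$. Consequently $\mathbb M=\sym\nabla_y\vc W$ is a
constant matrix with diagonal $(v,-v)$. Now \eqref{cell} says that every normal to
the ellipse is an eigenvector of $\mathbb M$. So $\mathbb M$ is a multiple of
$\tI$, and $v=0$. \qed

\medskip
For this nozzle, \eqref{1D} with $F=F_0$ is the usual 1D Navier--Stokes system. It
has classical solutions with $v\not\equiv0$, by the construction in the previous
subsection. None of them is a limit of dissipative solutions in the sense of
Proposition \ref{PC}(ii).

\end{document}
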